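\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Po}{P_{\mathrm{odd}}}
\newcommand{\wei}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

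\begin{document}

\title{A short proof of asymptotic stability of solitary waves\\
in the generalized Gross--Neveu model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Comech, Phan, and Stefanov showed that, under spectral assumptions, solitary waves of the one-dimensional Dirac equation with a scalar self-interaction of order at least five are asymptotically stable with respect to ``even'' perturbations in $H^1$. We give a short proof of this theorem, including scattering of the radiation in $H^1$. The weighted decay estimate comes from a comparison with the damped free equation. The Strichartz estimate and scattering follow from it by odd reflection. We need neither the Green function of the linearization nor any dispersive estimate for an operator with a potential.
\end{abstract}

\section{Introduction}

The Dirac equation with scalar self-interaction goes back to Soler \cite{So} and, in one spatial dimension, to Gross and Neveu \cite{GN}. Its energy is unbounded in both directions, so the usual variational proof of stability of solitary waves is unavailable and one has to rely on dispersion. This was done by Pelinovsky and Stefanov \cite{PS} for small solitary waves trapped by a potential on the line, following Mizumachi's work on the Schr\"odinger equation \cite{Mi}, and by Boussa\"id and Cuccagna \cite{BC} in three dimensions. For the translation-invariant equation on the line, with a quintic or higher order nonlinearity, asymptotic stability is the main theorem of Comech, Phan, and Stefanov \cite{CPS}. We are not aware of another proof of it. For recent progress on the spectral problem in the cubic case, which the theorem does not cover, see \cite{BCLM}.

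Most of \cite{CPS} is linear theory. The Green function of the linearization is built from Jost solutions and bounded pointwise. Weighted decay is extracted from the spectral representation of the semigroup by Born expansions and oscillatory integrals. The time-dependent phase is handled in a further argument, which uses the estimates of \cite{PS} and the $t^{-3/2}$ decay theorem of Kopylova \cite{Ko}. Here all of this is replaced by two observations. In both, $w$ is an exponentially decaying weight.

\begin{enumerate}
\item If the damping term $-w^2$ is added to the free Dirac equation, weighted decay becomes an energy identity. The weighted resolvent of the damped operator is uniformly continuous up to the spectrum, thresholds included. This one property lets us restore both the potential and the time-dependent phase.
\item The threshold resonances of the free operator are constant functions, so they do not affect the odd part of a solution $u$. Up to a localized term, $u$ is recovered from the odd parts of $u$ and of $\tanh(\kappa x)u$. Weighted decay therefore implies the Strichartz estimate and scattering.
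\end{enumerate}

Several ingredients are borrowed. The combination of weighted and Strichartz norms is that of \cite{Mi,PS,CPS}. Comparing Duhamel operators with and without the phase, after moving the discrete spectrum by a finite rank term, is Beceanu's method \cite{Be}; see also \cite{NS}. The idea of applying it with a nonresonant reference operator is in \cite{CPS}. Auxiliary absorbing potentials are a familiar device in resolvent estimates (see e.g.\ \cite{DV}), and our compactness argument is in the tradition of Agmon \cite{Ag}. At high energies we split the free resolvent by direction of propagation; compare Erdo\u gan and Green \cite{EG}. The passage from resolvent bounds to smoothing and then to Strichartz estimates is due to Kato \cite{Ka} and to Rodnianski and Schlag \cite{RoS}. It is also well known that parity can suppress a threshold resonance; see e.g.\ \cite{GPZ}.

The theorem is stated in Section~\ref{sec-main}, and Section~\ref{sec-sw} introduces the linearization. In Section~\ref{sec-spec} we turn the spectral assumptions into a uniform resolvent bound. Section~\ref{sec-disp} contains the two linear estimates, and Section~\ref{sec-proof} the nonlinear argument. We quote four standard results, each stated where it is used: the meromorphic Fredholm theorem, the Paley--Wiener theorem, the Christ--Kiselev lemma, and the free Klein--Gordon Strichartz estimate.

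\section{Main results}\label{sec-main}

With the mass normalized to one, the equation is
\begin{equation}\label{nld}
i\p_t\psi=D\psi+N(\psi),\qquad N(\psi)=-f(\psi^*\beta\psi)\beta\psi,\qquad \psi(x,t)\in\C^2,\quad x\in\R,
\end{equation}
where
\[
D=-i\alpha\p_x+\beta,\qquad
\alpha=\begin{bmatrix}0&i\\-i&0\end{bmatrix},\qquad
\beta=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
We write $\norm{\cdot}$ for the $L^2$ norm and for operator norms. The space of ``even'' spinors is
\[
X=\{u\in L^2(\R,\C^2):\ u(x)=\beta u(-x)\}.
\]
A solitary wave is a solution $\phi_\omega(x)e^{-i\omega t}$ with $\phi_\omega\in H^1$. As in \cite{CPS}, the profiles $\phi_\omega$ are taken real-valued and in $X$. Their charge is $Q(\omega)=\norm{\phi_\omega}^2$. The following hypotheses are those of \cite{CPS}. We recall the linearization and the Evans function in Sections~\ref{sec-lin} and~\ref{sec-evans}.

\begin{assumption}\label{ass}
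The function $f\in C^\infty(\R,\R)$ satisfies $f(s)=O(s^k)$ on $[0,1]$ for some $k\ge2$. On an open interval $\Omega\subset(-\frac13,\frac13)$ the following conditions hold.
\begin{enumerate}
\item There is a $C^2$ family of solitary wave profiles $\Omega\ni\omega\mapsto\phi_\omega\in H^1$.
\item $Q'(\omega)\neq0$.
\item The linearization at $\phi_\omega$ has no eigenvalues outside $i\R$. In the parity class of $X$, it has no nonzero eigenvalues on $i\R$ and no threshold resonances.
\item The Evans function satisfies $E(\lambda,\omega)\ne0$ for $\lambda\in i\R$, $|\lambda|\ge1-|\omega|$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm}
Let Assumption~\ref{ass} hold and let $\omega_0\in\Omega$. There are $\epsilon_0>0$ and $C<\infty$ with the following property. If $\psi_0\in X\cap H^1$ and
\[
\epsilon:=\inf_{\gamma\in[0,2\pi]}\norm{\psi_0-e^{i\gamma}\phi_{\omega_0}}_{H^1}\le\epsilon_0,
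\]
then the solution of \eqref{nld} with $\psi(0)=\psi_0$ is global, and there are $\omega_\infty\in\Omega$, $\theta\in C^1(\R,\R)$, and $h_\infty\in H^1(\R,\C^2)$ such that
\[
\lim_{t\to+\infty}\norm{\psi(t)-e^{-i\theta(t)}\phi_{\omega_\infty}-e^{-itD}h_\infty}_{H^1}=0,
\qquad
|\omega_\infty-\omega_0|+\norm{h_\infty}_{H^1}\le C\epsilon .
\]
\end{theorem}

This contains the main theorem of \cite{CPS}, where the bound $C\epsilon$ is stated for data at distance at most $\epsilon^2$.

\begin{remark}
Conditions 3 and 4, which are checked numerically in \cite{CPS} for certain $f$ and $\Omega$, enter only through Lemma~\ref{lem-unique}. The restriction $|\omega|<1/3$ is not used. Our proof therefore works for any $\Omega\subset(-1,1)$ on which conditions 1 and 2 hold, provided that for $\Re\lambda\ge0$, $\lambda\ne0$, the eigenvalue equation at $\omega_0$ has no nonzero outgoing solution (Definition~\ref{def-out}) with the parity of $X$. The eigenfunctions that the symmetry of the model produces at $\pm2\omega i$ have the opposite parity. They do no harm when these eigenvalues are embedded, as was anticipated in \cite{CPS}.
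\end{remark}

\section{Solitary waves and their linearization}\label{sec-sw}

\subsection{Decay of solitary waves}

Fix a compact interval $I\subset\Omega$ with $\omega_0$ in its interior, and set
\[
\kappa=\tfrac14\min_{\omega\in I}(1-|\omega|),\qquad w(x)=\sech(\kappa x).
\]
We regard $N$ as a smooth map of $\C^2\cong\R^4$, with real derivatives $N'$ and $N''$. Since $f(0)=f'(0)=0$, it vanishes to fifth order at the origin. We will often use that $H^1(\R)$ is an algebra.

\begin{lemma}\label{lem-decay}
The functions $w^{-2}\phi_\omega$ and $w^{-2}\p_\omega\phi_\omega$ are bounded in $H^1$, uniformly in $\omega\in I$. Consequently, $\norm{w^{-2}(\phi_\omega-\phi_{\omega_0})}_{H^1}\le C|\omega-\omega_0|$.
\end{lemma}

\begin{proof}
Both $u=\phi_\omega$ and $u=\p_\omega\phi_\omega$ solve an equation $(D-\omega+\Gamma)u=g$, with $g=0$ and $g=\phi_\omega$, respectively. The potentials $\Gamma$ are bounded and tend to zero as $|x|\to\infty$, uniformly in $\omega$, because $\{\phi_\omega\}_{\omega\in I}$ is compact in $H^1$. Let $\chi=\min(w^{-2},n)$, so that $|\chi'|\le2\kappa\chi$. Since $|\Gamma|\le\kappa$ outside a fixed interval,
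\[
4\kappa\norm{\chi u}\le\norm{(D-\omega)\chi u}\le3\kappa\norm{\chi u}+C\norm{u}+\norm{\chi g}.
\]
Letting $n\to\infty$ bounds $\norm{w^{-2}u}$. The equation then bounds $\norm{w^{-2}\p_xu}$.
\end{proof}

\subsection{The linearized operator}\label{sec-lin}

We linearize only at $\omega_0$. Write $\phi=\phi_{\omega_0}$ and $\varphi=\p_\omega\phi_\omega|_{\omega=\omega_0}$. Identify $\psi\in\C^2$ with $(\Re\psi,\Im\psi)\in\R^4$, and let $J$ be the matrix of multiplication by $-i$. Then $\alpha$ and $\beta$ become real symmetric matrices commuting with $J$. The linearization is
\[
A=A_0+JW,\qquad A_0=J(D-\omega_0)=-\alpha\p_x+J\beta-\omega_0J,\qquad W=N'(\phi).
\]
The operator $A_0$ is skew-adjoint and commutes with $J$. The matrix $W$ is symmetric because $N$ is a gradient, and $w^{-2}W\in H^1$ by Lemma~\ref{lem-decay}. For spectral purposes we extend all operators complex-linearly to $L^2(\R,\C^4)$, and denote by $\bX$ the complexification of $X$.

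Differentiating the profile equation with respect to the phase, the position, and the frequency gives
\[
AJ\phi=0,\qquad A\p_x\phi=0,\qquad A\varphi=J\phi .
\]
Since $A^*=JAJ$, we also have $A^*\phi=0$ and $A^*J\varphi=\phi$. As $2\wei{\phi,\varphi}=Q'(\omega_0)\ne0$, the formula
\[
Pu=\frac{2}{Q'(\omega_0)}\big(\wei{\phi,u}\,\varphi+\wei{J\varphi,u}\,J\phi\big)
\]
defines a projection onto the span of $\varphi$ and $J\phi$, and
\begin{equation}\label{PA}
PA=AP,\qquad A^2P=0 .
\end{equation}
By Lemma~\ref{lem-decay}, these identities hold on $w^{-1}H^1$ as well. We will work with
\begin{equation}\label{def-B}
B=A-P=A_0+wVw,\qquad V=V_0-w^{-1}Pw^{-1},\qquad V_0=w^{-2}JW .
\end{equation}
The operator $V$ is bounded on $L^2$ and preserves $\bX$.

\section{Spectral theory}\label{sec-spec}

\subsection{Outgoing solutions and the Evans function}\label{sec-evans}

For $\Re\lambda\ge0$, put $\mu=\lambda+\omega_0J$ and $\cM=\alpha(J\beta-\mu)$. Then
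\begin{equation}\label{ode}
\lambda-A_0=\alpha(\p_x-\cM),\qquad \cM^2=\zeta^2,\qquad \zeta:=\sqrt{1+\mu^2}.
\end{equation}
The two eigenspaces of $J$ in $\C^4$, which we call channels, are orthogonal and invariant under $\alpha$ and $\beta$. In each of them $\mu$ and $\zeta$ are scalars. We take $\Re\zeta>0$ for $\Re\lambda>0$ and extend $\zeta$ to $i\R$ by continuity. Thus $\norm{e^{-r\zeta}}\le1$ for $r\ge0$.

In the $j$-th channel, $\cM$ is a nonzero traceless $2\times2$ matrix with eigenvalues $\pm\zeta_j$. Hence $\ker(\cM+\zeta)$ is spanned by two unit vectors $\Xi_1,\Xi_2$, one in each channel. This is true also at the thresholds, where some $\zeta_j$ vanishes. The Evans function in Assumption~\ref{ass} is
\[
E(\lambda,\omega_0)=\det[\mathbf f_1,\mathbf f_2,\mathbf g_1,\mathbf g_2],
\]
where the $\mathbf f_j$ are the Jost solutions of $Au=\lambda u$, with $\mathbf f_j(x)=e^{-\zeta_jx}(\Xi_j+o(1))$ as $x\to+\infty$, and $\mathbf g_j(x)=\beta\mathbf f_j(-x)$.

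In \cite{CPS} the axis $i\R$ is approached from the left. This gives the same condition 4. Indeed, since $\phi$ is real, the matrix $\operatorname{diag}(1,1,-1,-1)$ anticommutes with $A$, and it maps the Jost solutions at $-\lambda$ in that convention to ours at $\lambda$.

\begin{definition}\label{def-out}
A function $u$ is \emph{outgoing} if $(\cM+\zeta)u(x)\to0$ as $x\to+\infty$.
\end{definition}

The only property of the $\mathbf f_j$ that we need is that they are outgoing.

\begin{lemma}\label{lem-unique}
Let $\Re\lambda\ge0$. If $u\in w^{-1}\bX$ is outgoing and $Bu=\lambda u$, then $u=0$.
\end{lemma}

\begin{proof}
We first show that the outgoing solutions of $Au=\lambda u$, with no parity imposed, are bounded on $\R_+$ and form a space of dimension at most two. Let $u$ be one and put $p=(\cM+\zeta)u$. By \eqref{ode},
\[
u'=-\zeta u+p+O(|W||u|),\qquad p'=\zeta p+O(|W||u|).
\]
Since $p\to0$, the first equation and Gronwall's inequality give $u=O(x)$ as $x\to+\infty$. Integrating the second equation from $+\infty$, and then the first from $x_0\ge0$, we get
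\[
|p(x)|\le C\int_x^\infty|W||u|\,dy,\qquad
\sup_{x\ge x_0}|u(x)|\le|u(x_0)|+C\int_{x_0}^\infty\wei{y}|W||u|\,dy<\infty .
\]
If $u(x_0)\perp\Xi_1,\Xi_2$, then $|u(x_0)|\le C|p(x_0)|$. For $x_0$ large, independently of $u$, the two inequalities then force $u=0$. This proves the claim.

Now let $u$ be as in the lemma. The equation gives $u\in w^{-1}H^1$. Applying $P$, we find $(\lambda+1-A)Pu=0$, so $Pu=0$ by \eqref{PA}. Thus $Au=\lambda u$.

Suppose that $\lambda\in i\R$ and $|\lambda|\ge1-|\omega_0|$. By condition 4, the solutions $\mathbf f_1,\mathbf f_2,\mathbf g_1,\mathbf g_2$ are linearly independent. By the claim, $u$ is a combination of $\mathbf f_1,\mathbf f_2$. By parity it is also a combination of $\mathbf g_1,\mathbf g_2$, so $u=0$.

Every other $\lambda$ lies in the resolvent set of $A_0$. Since $u$ is bounded, $u=(\lambda-A_0)^{-1}JWu\in H^1$. If $\lambda\neq0$, condition 3 gives $u=0$. If $\lambda=0$, the claim shows that $u$ is a combination of $J\phi$ and $\p_x\phi$. Parity excludes $\p_x\phi$, and so $u=Pu=0$.
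\end{proof}

\subsection{The damped resolvent}

For $\Re\lambda>0$, define the analytic families
\[
K_0(\lambda)=w(\lambda-A_0)^{-1}w,\qquad K(\lambda)=w(\lambda-A_0+w^2)^{-1}w .
\]
Both preserve $\bX$. By \eqref{ode}, $K_0(\lambda)$ is the Hilbert--Schmidt operator with kernel
\begin{equation}\label{kernel}
\frac12\,w(x)w(y)\Big(\frac{\mu+J\beta}{\zeta}+\alpha\sgn(x-y)\Big)e^{-\zeta|x-y|}.
\end{equation}
It blows up at the thresholds. The damping removes this singularity.

\begin{lemma}\label{lem-K}
The operators $K(\lambda)$ are compact. They are bounded and uniformly continuous in operator norm on $\{\Re\lambda>0\}$, and hence extend continuously to $\{\Re\lambda\ge0\}$.
\end{lemma}

\begin{proof}
If $u=(\lambda-A_0)^{-1}wg$, then $\Re\wei{K_0g,g}=\Re\lambda\,\norm{u}^2\ge0$. Together with the resolvent identity, this gives
\begin{equation}\label{KK0}
K=K_0(1-K),\qquad 1-K=(1+K_0)^{-1},\qquad\norm{1-K}\le1 .
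\end{equation}
So $K$ is compact and bounded, and $\norm{K(\lambda)-K(\lambda')}\le\norm{K_0(\lambda)-K_0(\lambda')}$.

We treat each channel separately. Outside any neighborhood of the points $\mu=\pm i$, the $\lambda$-derivative of \eqref{kernel} is bounded by $Cw(x)w(y)\wei{x-y}$. This gives uniform continuity there.

Near $\mu=\pm i$ we take $\zeta$ as the variable, with $\mu=\pm i\sqrt{1-\zeta^2}$. Then \eqref{kernel} is a meromorphic family of compact operators in a disc about $\zeta=0$. Its only pole, at $\zeta=0$, is simple and has a residue of finite rank. The meromorphic Fredholm theorem \cite[Theorem XIII.13]{RS} says that for such a family $(1+K_0)^{-1}$ is meromorphic in the disc as soon as it exists at one point. By \eqref{KK0}, this inverse is bounded along a sequence $\zeta\to0$. It therefore has no pole at $0$, and $K$ is continuous up to the threshold.
\end{proof}

Since $B=(A_0-w^2)+w(1+V)w$, the next statement is a limiting absorption principle for $B$.

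\begin{proposition}\label{prop-lap}
The operators $1-K(\lambda)(1+V)$, $\Re\lambda>0$, are invertible on $\bX$, with uniformly bounded inverses.
\end{proposition}

\begin{proof}
Otherwise, by the Fredholm alternative, there are $\lambda_n$ with $\Re\lambda_n>0$ and unit vectors $v_n\in\bX$ such that
\begin{equation}\label{quasi}
v_n-K(\lambda_n)(1+V)v_n\to0 .
\end{equation}
Passing to a subsequence, we are in one of two cases.

\medskip\noindent
{\bf The case $\lambda_n\to\lambda\in\C$.}
By Lemma~\ref{lem-K}, a subsequence of $v_n$ converges to a unit vector $v\in\bX$ with $v=K(\lambda)(1+V)v$. Put
\[
g_n=(1-K(\lambda_n))(1+V)v,\qquad u_n=(\lambda_n-A_0)^{-1}wg_n\in H^1 .
\]
Then $g_n\to Vv$ in $L^2$, and $wu_n=K(\lambda_n)(1+V)v\to v$ by \eqref{KK0}. Hence $u=w^{-1}v$ solves $(\lambda-A_0)u=wVwu$, that is, $Bu=\lambda u$.

Let $\cM_n,\zeta_n$ correspond to $\lambda_n$. By \eqref{ode}, the function $p_n=(\cM_n+\zeta_n)u_n$ satisfies
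\[
p_n'=\zeta_np_n+(\cM_n+\zeta_n)\alpha wg_n,\qquad p_n(+\infty)=0 .
\]
Therefore $|p_n(x)|\le C\int_x^\infty w|g_n|\,dy\le Ce^{-\kappa x}$, uniformly in $n$. In the limit we see that $u$ is outgoing, which contradicts Lemma~\ref{lem-unique}.

\medskip\noindent
{\bf The case $|\lambda_n|\to\infty$.}
Now $K_0(\lambda_n)$ is bounded. Multiplying \eqref{quasi} by $1+K_0(\lambda_n)$ gives $(1-K_0(\lambda_n)V)v_n\to0$. So it suffices to show that $1-K_0(\lambda)V$ has a uniformly bounded inverse on $L^2$ for large $|\lambda|$.

We have $\zeta=\mu+O(|\lambda|^{-1})$, so \eqref{kernel} gives $K_0=K_++K_-+O(|\lambda|^{-1})$, where $K_\pm$ has the kernel
\[
w(x)w(y)\,\mathbf 1_{\pm(x-y)>0}\,\frac{1\pm\alpha}{2}\,e^{-\mu|x-y|}.
\]
The operators $K_\pm$ are uniformly bounded. They tend to zero strongly, as one sees by integrating by parts against a test function. Since $V-V_0$ has finite rank, $\norm{K_\pm(V-V_0)}\to0$. Next, the kernel of $K_+V_0K_-$ has the form
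\[
w(x)w(y)\int_{-\infty}^{\min(x,y)}e^{-\lambda(x+y-2s)}\,b(x,y,s)\,ds,
\qquad |b|+|\p_sb|\le C\big(|W(s)|+|W'(s)|\big).
\]
As $W,W'\in L^1$, one integration by parts bounds it by $Cw(x)w(y)/|\lambda|$. Thus, in operator norm,
\[
1-K_0V=(1-K_+V_0)(1-K_-V_0)+o(1).
\]
Finally, $K_\pm V_0$ are Volterra operators with kernels bounded by $Cw(x)w(y)$. Integrating over ordered variables gives $\norm{(K_\pm V_0)^j}\le C^j/(j-1)!$. Both factors therefore have uniformly bounded inverses.
\end{proof}

\section{Dispersive estimates}\label{sec-disp}

For functions on the time interval $(0,T)$, $0<T\le\infty$, set
\[
\norm{u}_{\cX_T}=\norm{u}_{L^\infty_tH^1_x}+\norm{u}_{L^4_tL^\infty_x}+\norm{wu}_{L^2_tH^1_x},
\qquad
\norm{F}_{\cY_T}=\inf_{F=F_1+wF_2}\big(\norm{F_1}_{L^1_tH^1_x}+\norm{F_2}_{L^2_tH^1_x}\big).
\]
No constant below depends on $T$.

\subsection{Weighted decay}

\begin{proposition}\label{prop-weighted}
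There are $a_0>0$ and $C<\infty$ such that the following holds. Let $a(t)$ be real and measurable, with $|a|\le a_0$. If $T<\infty$ and $\rho\in C([0,T];\bX\cap H^1)$ solves
\begin{equation}\label{lin}
\p_t\rho=(B+a(t)J)\rho+F,
\end{equation}
then $\norm{w\rho}_{L^2_tH^1_x}\le C\big(\norm{\rho(0)}_{H^1}+\norm{F}_{\cY_T}\big)$.
\end{proposition}

\begin{proof}
Write $F=F_1+wF_2$. We first prove that every solution $\rho\in C([0,T];\bX)$ satisfies
\begin{equation}\label{L2}
\norm{w\rho}_{L^2_tL^2_x}\le C\big(\norm{\rho(0)}+\norm{F_1}_{L^1_tL^2_x}+\norm{F_2}_{L^2_tL^2_x}\big).
\end{equation}
Let $r$ solve the damped equation $\p_tr=(A_0-w^2+aJ)r+F$ with $r(0)=\rho(0)$. The identity
\[
\frac12\frac{d}{dt}\norm{r}^2+\norm{wr}^2=\Re\wei{r,F_1}+\Re\wei{wr,F_2}
\]
bounds $\norm{r}_{L^\infty_tL^2_x}+\norm{wr}_{L^2_tL^2_x}$ by the right-hand side of \eqref{L2}.

The unitary matrices $U(t)=\exp\big(J\int_0^ta\big)$ commute with the contractions $e^{t(A_0-w^2)}$. For $\delta\ge0$, define operators on $L^2(0,T;\bX)$ by
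\[
\cT_{a,\delta}\,g(t)=\int_0^te^{-\delta(t-s)}\,U(t)U(s)^{-1}\,we^{(t-s)(A_0-w^2)}w\,g(s)\,ds .
\]
Duhamel's formula reads
\[
\big(1-\cT_{a,0}(1+V)\big)w\rho=wr .
\]
So \eqref{L2} follows once we bound the inverse of the operator on the left.

By the Paley--Wiener theorem, a bounded analytic operator-valued function on $\{\Re\lambda>0\}$ acts on $L^2(\R_+;\bX)$, through the Laplace transform, as a causal operator whose norm is at most the supremum of the function. By causality it also acts on $L^2(0,T;\bX)$, with the same bound. The operator $\cT_{0,\delta}$ corresponds to $K(\lambda+\delta)$. Hence Proposition~\ref{prop-lap} shows that $1-\cT_{0,0}(1+V)$ has an inverse bounded independently of $T$.

It remains to check that $\cT_{a,0}$ is close to $\cT_{0,0}$. Since $\cT_{a,\delta}=U\cT_{0,\delta}U^{-1}$, the norm of $\cT_{a,\delta}-\cT_{a,0}$ does not depend on $a$. Since $\norm{U(t)U(s)^{-1}-1}\le a_0|t-s|$, Young's inequality gives $\norm{\cT_{a,\delta}-\cT_{0,\delta}}\le a_0\int_0^\infty te^{-\delta t}\,dt$. Therefore
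\[
\norm{\cT_{a,0}-\cT_{0,0}}\le2\sup_{\Re\lambda>0}\norm{K(\lambda+\delta)-K(\lambda)}+\frac{a_0}{\delta^2}.
\]
By Lemma~\ref{lem-K}, we can make this as small as we wish by choosing first $\delta$ and then $a_0$. A Neumann series now proves \eqref{L2}.

To gain a derivative, note that $B\rho\in C([0,T];\bX)$ solves \eqref{lin} with the source
\[
BF+a[B,J]\rho=BF_1+w\big(w^{-1}BwF_2+a[V,J]w\rho\big).
\]
The operators $B$ and $w^{-1}Bw$ are bounded from $H^1$ to $L^2$. Apply \eqref{L2} to $\rho$ and then to $B\rho$, and use $\norm{w\rho}_{H^1}\le C(\norm{wB\rho}+\norm{w\rho})$.
\end{proof}

\subsection{The Strichartz estimate and scattering}

This subsection concerns only the free equation, and we return to $\C^2$-valued functions. Put $\Lambda=(1-\p_x^2)^{1/2}$. We use the Strichartz estimate for the free Klein--Gordon equation (see e.g.\ \cite[Lemma 2.1]{NO}):
\begin{equation}\label{KG}
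\norm{e^{\pm it\Lambda}h}_{L^4_tL^\infty_x}\le C\norm{h}_{H^1}.
\end{equation}
We also use the Christ--Kiselev lemma \cite{CK,SS}. It states that if $g\mapsto\int k(t,s)g(s)\,ds$ is bounded from $L^p(Y_1)$ to $L^q(Y_2)$, where $Y_1,Y_2$ are Banach spaces and $p<q$, then so is $g\mapsto\int_{s<t}k(t,s)g(s)\,ds$, with the norm increased by at most a factor $C_{p,q}$.

\begin{proposition}\label{prop-free}
Let $u$ be continuous in time with values in $H^1(\R,\C^2)$, and let $\p_tu=-iDu+F$. Then
\begin{equation}\label{free}
\norm{u}_{\cX_T}\le C\big(\norm{u(0)}_{H^1}+\norm{wu}_{L^2_tH^1_x}+\norm{F}_{\cY_T}\big).
\end{equation}
If the right-hand side is finite for $T=\infty$, then there is $h\in H^1$ such that
\[
\norm{u(t)-e^{-itD}h}_{H^1}+\norm{w^2u(t)}_{H^1}\to0\qquad\text{as }t\to+\infty .
\]
\end{proposition}

\begin{proof}
Write $F=F_1+wF_2$. The bound in $L^\infty_tH^1_x$ follows from
\[
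\frac12\frac{d}{dt}\norm{u}_{H^1}^2\le\norm{u}_{H^1}\norm{F_1}_{H^1}+C\norm{wu}_{H^1}\norm{F_2}_{H^1}.
\]

\noindent
{\bf The odd part.}
Let $\Po u(x)=\frac12(u(x)-u(-x))$; note that there is no factor $\beta$ here. Let $\Pi_\pm=\frac12(1\pm D\Lambda^{-1})$ be the spectral projections of $D$. Since $\Po$ commutes with $\Lambda$,
\begin{equation}\label{duh}
\Po u(t)=\sum_\pm e^{\mp it\Lambda}\Big(\Po\Pi_\pm u(0)+\int_0^te^{\pm is\Lambda}\Po\Pi_\pm F(s)\,ds\Big).
\end{equation}
We claim that
\begin{equation}\label{odd}
\Big\|\int_\R e^{\pm is\Lambda}\Po\Pi_\pm wg(s)\,ds\Big\|_{H^j}\le C\norm{g}_{L^2_tH^j_x},\qquad j=0,1 .
\end{equation}
Put $\tilde g(x,\nu)=\int e^{is\nu}g(x,s)\,ds$. The Fourier transform of the integral in \eqref{odd} is
\[
\int m(x,\xi)\,w(x)\,\tilde g(x,\pm\wei{\xi})\,dx,
\qquad
m(x,\xi)=\tfrac12\big(e^{-ix\xi}\Pi_\pm(\xi)-e^{ix\xi}\Pi_\pm(-\xi)\big).
\]
The symbols $\Pi_\pm(\xi)$ are bounded and Lipschitz. Hence $|m|\le C\min(1,\wei{x}|\xi|)$, and so $|m|^2\le C\wei{x}|\xi|/\wei{\xi}$. The factor $|\xi|/\wei{\xi}$ is the Jacobian of the substitution $\nu=\wei{\xi}$. By Minkowski's inequality and Plancherel's theorem, the $L^2_\xi$ norm is at most
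\[
C\int\wei{x}^{1/2}w(x)\norm{g(x,\cdot)}_{L^2_t}\,dx\le C\norm{g}_{L^2_tL^2_x}.
\]
This is \eqref{odd} for $j=0$. The case $j=1$ follows because $\Lambda\Po\Pi_\pm=\pm\Po\Pi_\pm D$ and $w^{-1}Dw$ is bounded from $H^1$ to $L^2$.

We now estimate \eqref{duh} in $L^4_tL^\infty_x$. The terms with $u(0)$ and $F_1$ are controlled by \eqref{KG}. The term with $wF_2$ is controlled by \eqref{KG}, \eqref{odd}, and the Christ--Kiselev lemma with $p=2$, $q=4$. Thus $\norm{\Po u}_{L^4_tL^\infty_x}$ is bounded by the right-hand side of \eqref{free}.

\medskip\noindent
{\bf The whole solution.}
Let $\tau(x)=\tanh(\kappa x)$. This function is odd and $\tau^2+w^2=1$, so
\begin{equation}\label{recover}
u=\Po u+\tau\Po(\tau u)+(1-\Po)w^2u .
\end{equation}
The function $\tau u$ solves the same equation as $u$, with the source $\tau F+\kappa w^2\alpha u$. The $\cY_T$ norm of this source is bounded by the right-hand side of \eqref{free}, so the previous step applies to $\Po(\tau u)$. For the last term we have $\norm{w^2u}_{L^4_tL^\infty_x}^2\le C\norm{u}_{L^\infty_tH^1_x}\norm{wu}_{L^2_tH^1_x}$. This proves \eqref{free}.

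\medskip\noindent
{\bf Scattering.}
Let $T=\infty$. Below, $o(1)$ refers to the $H^1$ norm as $t\to+\infty$. Since $\int_t^{t+1}\norm{F}_{H^1}\,ds\to0$,
\begin{equation}\label{step}
u(t+s)=e^{-isD}u(t)+o(1),\qquad\text{uniformly in }s\in[0,1].
\end{equation}
The same holds for $w^2u$, whose source $w^2F+(w^2)'\alpha u$ also lies in $\cY_\infty$. As $w^2u\in L^2_tH^1_x$ and $e^{-isD}$ is unitary on $H^1$, it follows that $w^2u=o(1)$.

Consider the class of functions of the form
\begin{equation}\label{form}
e^{-it\Lambda}h_++e^{it\Lambda}h_-+o(1),\qquad h_\pm\in H^1 .
\end{equation}
It contains $\Po u$ and $\Po(\tau u)$, because by \eqref{odd} the integrals in \eqref{duh} converge in $H^1$. It is also preserved by multiplication by $\tau$, because
\[
\tau e^{\mp it\Lambda}g=\pm e^{\mp it\Lambda}\sgn(-i\p_x)g+o(1),\qquad g\in H^1 .
\]
To check this, we may assume by density that $\hat g$ is smooth and compactly supported in $\{\sigma\xi>0\}$, with $\sigma\in\{1,-1\}$. For some $c>0$ the phase $x\xi\mp t\wei{\xi}$ is then nonstationary in the region $\pm\sigma x\le ct$, so the $H^1$ norm of $e^{\mp it\Lambda}g$ over that region tends to zero. In the complementary region, $\tau\to\pm\sigma$ and $\tau'\to0$ uniformly.

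By \eqref{recover}, $u$ itself has the form \eqref{form}. Insert this into \eqref{step} with $s=1$ and apply $\Pi_\mp$. The result is $\sin(\Lambda)\Pi_\mp h_\pm=0$. Since $\sin\wei{\xi}\neq0$ almost everywhere, $\Pi_\mp h_\pm=0$. Hence $u(t)=e^{-itD}(h_++h_-)+o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec-proof}

The map $N$ is locally Lipschitz on $X\cap H^1$. So \eqref{nld} has a unique local solution $\psi\in C_t(X\cap H^1)\cap C^1_tL^2$, which continues as long as its $H^1$ norm stays bounded. Its $L^2$ norm is conserved. Since $\overline{\psi(x,-t)}$ is also a solution and $\phi$ is real, it is enough to consider $t\ge0$.

\subsection{Modulation equations}

We write
\begin{equation}\label{dec}
\psi(t)=e^{\theta(t)J}\big(\phi_{\omega(t)}+\rho(t)\big),\qquad P\rho(t)=0,
\qquad \eta(t):=\norm{\rho(t)}_{H^1}+|\omega(t)-\omega_0| .
\end{equation}
Here $e^{\theta J}=e^{-i\theta}$, and the projection $P$ does not depend on time. The derivatives of $P(e^{-\theta J}\psi-\phi_\omega)$ with respect to $\theta$ and $\omega$ are $-PJ(\phi_\omega+\rho)$ and $-P\p_\omega\phi_\omega$. For small $\eta$ they are close to the basis $-J\phi,-\varphi$ of the range of $P$. The implicit function theorem therefore gives \eqref{dec} at $t=0$, with $\eta(0)\le C\epsilon$. It also continues the decomposition, with $\theta,\omega\in C^1$, as long as $\eta$ stays below a small fixed constant.

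Substituting \eqref{dec} into \eqref{nld} and using $A\rho=B\rho$, we obtain
\begin{equation}\label{rho}
\p_t\rho=(B+aJ)\rho+F,\qquad a=\omega_0-\dot\theta,\qquad F=JN(\rho)+wF_2,
\end{equation}
where
\[
wF_2=(\omega-\dot\theta)J\phi_\omega-\dot\omega\,\p_\omega\phi_\omega+JG,
\qquad
G=N(\phi_\omega+\rho)-N(\phi_\omega)-N(\rho)-W\rho .
\]

\begin{lemma}\label{lem-nl}
At any time when $\eta$ is sufficiently small,
\[
\norm{N(\rho)}_{H^1}\le C\eta\norm{\rho}_{L^\infty}^4,\qquad
\norm{F_2}_{H^1}\le C\eta\norm{w\rho}_{H^1},\qquad |a|\le C\eta .
\]
\end{lemma}

\begin{proof}
The first bound holds because $|N'(z)|\le C|z|^4$ for bounded $z$. Next, since $N(0)=0$ and $N'(0)=0$,
\[
w^{-1}G=\int_0^1\!\!\int_0^1\Big(N''(r\phi_\omega+s\rho)[w^{-2}\phi_\omega,w\rho]-N''(r\phi)[w^{-2}\phi,w\rho]\Big)\,dr\,ds .
\]
The map $N''$ is Lipschitz on bounded subsets of $H^1$, so Lemma~\ref{lem-decay} gives $\norm{w^{-1}G}_{H^1}\le C\eta\norm{w\rho}_{H^1}$.

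Applying $P$ to \eqref{rho} yields the modulation equations
\[
(\omega-\dot\theta)\,PJ(\phi_\omega+\rho)-\dot\omega\,P\p_\omega\phi_\omega
=PJ\big((\omega-\omega_0)\rho-G-N(\rho)\big).
\]
The two vectors on the left are close to $J\phi$ and $\varphi$, and $\norm{Pg}\le C\norm{wg}$. Hence $|\omega-\dot\theta|+|\dot\omega|\le C\eta\norm{w\rho}_{H^1}$. The remaining two bounds follow.
\end{proof}

\subsection{Closing the estimates}

Let $\mathcal E(T)=\norm{\rho}_{\cX_T}+\sup_{[0,T]}|\omega-\omega_0|$. This function is continuous, and $\mathcal E(0)\le C\epsilon$. Suppose that $\mathcal E=\mathcal E(T)$ is below a small fixed constant. Lemma~\ref{lem-nl} gives $|a|\le a_0$ and $\norm{F}_{\cY_T}\le C\mathcal E^2$. By Proposition~\ref{prop-weighted},
\[
\norm{w\rho}_{L^2_tH^1_x}\le C(\epsilon+\mathcal E^2).
\]
The function $u=e^{\theta J}\rho$ solves
\[
\p_tu=-iDu+e^{\theta J}(JW\rho+F),
\]
and $\norm{W\rho}_{\cY_T}\le C\norm{w\rho}_{L^2_tH^1_x}$. Proposition~\ref{prop-free} therefore gives $\norm{\rho}_{\cX_T}=\norm{u}_{\cX_T}\le C(\epsilon+\mathcal E^2)$.

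The frequency is controlled by conservation of charge:
\begin{equation}\label{charge}
Q(\omega(t))=\norm{\psi_0}^2-2\wei{\phi_{\omega(t)},\rho(t)}-\norm{\rho(t)}^2 .
\end{equation}
We have $\norm{\psi_0}^2=Q(\omega_0)+O(\epsilon)$, and $|Q'|$ is bounded below on $I$. Hence $|\omega-\omega_0|\le C(\epsilon+\norm{\rho})$. Altogether,
\[
\mathcal E(T)\le C\big(\epsilon+\mathcal E(T)^2\big).
\]
If $\epsilon_0$ is small, continuity in $T$ shows that the solution and the decomposition \eqref{dec} exist for all $t\ge0$, and that $\mathcal E(\infty)\le C\epsilon$.

We may now apply Proposition~\ref{prop-free} with $T=\infty$. It provides $h_\infty\in H^1$ such that $u(t)-e^{-itD}h_\infty\to0$ and $w^2\rho(t)\to0$ in $H^1$. In particular, $\norm{h_\infty}_{H^1}\le C\epsilon$. By Lemma~\ref{lem-decay}, the right-hand side of \eqref{charge} converges to $\norm{\psi_0}^2-\norm{h_\infty}^2$. Since $Q$ is strictly monotone on $I$, the frequency $\omega(t)$ converges to some $\omega_\infty\in I$, and $|\omega_\infty-\omega_0|\le C\epsilon$. Finally,
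\[
\psi(t)-e^{-i\theta(t)}\phi_{\omega_\infty}-e^{-itD}h_\infty
=e^{-i\theta(t)}\big(\phi_{\omega(t)}-\phi_{\omega_\infty}\big)+\big(u(t)-e^{-itD}h_\infty\big)\to0
\]
in $H^1$. Any $C^1$ extension of $\theta$ to negative times completes the proof. \qed

\end{document}
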